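# Homogeneous pp-waves and homogeneous Ricci-flat Lorentzian manifolds with special holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globke and Leistner proved that an indecomposable locally homogeneous pp-wave is a plane wave if its curvature has rank greater than one. They conjectured that the rank condition is unnecessary in dimension at least four. We prove this, assuming only that $(R,\nabla R)$ is homogeneous along the null leaves. We then determine all locally homogeneous Lorentzian manifolds with a parallel null line and $\mathrm{Ric}^2=0$: they are plane waves or belong to one explicit family. This classifies the locally homogeneous pp-waves, the locally homogeneous Ricci-flat Lorentzian manifolds with special holonomy, and the indecomposable locally homogeneous Lorentzian manifolds with a parallel spinor. Indecomposable Ricci-flat examples other than plane waves exist exactly in dimensions $6$, $9$ and $\ge 11$.

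## 1. Introduction

Throughout, $(M,g)$ is a smooth connected Lorentzian manifold of dimension $n+2\ge3$. Suppose that it carries a parallel null line bundle $L$. The integral manifolds of $L^\perp$ are called *leaves*.

The manifold is a *pp-wave* if $L$ is locally spanned by a parallel vector field and $R(X,Y)=0$ for all $X,Y\in L^\perp$. It is a *plane wave* if moreover $\nabla_XR=0$ for all $X\in L^\perp$. Flat metrics are allowed. We call $M$

- *indecomposable* if its holonomy algebra preserves no nontrivial nondegenerate subspace;
- *strongly indecomposable* if no open subset is a metric product;
- *leafwise homogeneous* if any two points of a leaf are related by a local isometry of $M$ ("locally $V^\perp$-homogeneous" in [GL]);
- *leafwise $1$-curvature homogeneous* if for any two points $p,q$ of a leaf some linear isometry $T_pM\to T_qM$ preserves $R$ and $\nabla R$.

### Known results

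The main theorem of Globke and Leistner [GL] states that a strongly indecomposable, leafwise homogeneous pp-wave is a plane wave, provided its curvature operator has rank greater than one on a dense set. In particular, indecomposable Ricci-flat locally homogeneous pp-waves are plane waves. They conjectured that *every indecomposable locally homogeneous pp-wave of dimension greater than three is a plane wave*. They also observed that the four-dimensional case follows from the tables of Sippel and Goenner [SG].

Homogeneous plane waves were classified by Blau and O'Loughlin [BO]. Dimension three, including curvature homogeneity, was treated by García-Río, Gilkey and Nikčević [GGN]. More recently, left-invariant pp-waves were determined on four-dimensional Lie groups [GRV] and, for Kundt structures, on almost abelian Lie groups [EM]. Greenwood and Leistner [GrL] obtain plane waves under a different hypothesis, on the holonomy of an Ambrose–Singer connection. To my knowledge the conjecture has remained open in every dimension greater than four.

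### New results

The first theorem removes the rank condition and also weakens the homogeneity assumption.

**Theorem A.** *Let $(M,g)$ be a leafwise $1$-curvature homogeneous pp-wave. Near each point at which $\nabla_XR\ne0$ for some $X\in L^\perp$, there are coordinates in which*
$$g=2du\,\big(dv+h(u)e^{\kappa(u)t}du\big)+dt^2+|dy|^2,\qquad y\in\mathbb R^{n-1}.$$
*Hence, if $M$ is strongly indecomposable and $\dim M\ge4$, it is a plane wave. In particular, the Globke–Leistner conjecture holds.*

Homogeneity of $R$ alone does not suffice in any dimension (Remark 3).

The second theorem replaces the pp-wave condition by the condition $\mathrm{Ric}^2=0$ on the Ricci endomorphism. This holds for pp-waves, for Ricci-flat metrics, and for metrics with a parallel spinor.

Fix $\kappa>0$, $c\in\mathbb R$ and integers $k,m\ge0$. Choose pairwise non-proportional unit vectors $\theta_1,\dots,\theta_m$ spanning $\mathbb R^k$, and numbers $r_1,\dots,r_m>0$. We require $\sum r_j^2=1$ if $m\geq1$, and $c=\pm1$ if $m=0$. Record these choices in the measure $\sigma=\sum r_j^2\delta_{\mathbb R\theta_j}$ on the set of lines in $\mathbb R^k$. Let $M(\kappa,c,\sigma)$ be $\mathbb R^3\times\mathbb R^k\times\mathbb C^m$, with coordinates $(u,v,t,y,z)$ and metric
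$$g=2du\Big(dv+c\,e^{2\kappa t}du+\sum_{j=1}^m r_j\,\mathrm{Re}\big(e^{\kappa(t+i\langle\theta_j,y\rangle)}dz_j\big)\Big)+dt^2+|dy|^2+|dz|^2. \tag{1}$$
A *model* is a product $M(\kappa,c,\sigma)\times\mathbb R^l$ with a Euclidean space, $l\ge0$.

**Theorem B.** *Let $(M,g)$ have a parallel null line, satisfy $\mathrm{Ric}^2=0$, and be leafwise homogeneous. Then either $M$ is a plane wave, or $M$ is everywhere locally isometric to a single model.*

**Theorem C.** *The space $M(\kappa,c,\sigma)$ is homogeneous and indecomposable, has the parallel null vector field $\partial_v$, and is not a plane wave. Moreover:*

1. *$\mathrm{Ric}=\kappa^2\big(\sum r_j^2-4c\big)e^{2\kappa t}du^2$.*
2. *Two such spaces are locally isometric if and only if they have the same $\kappa,c,k$ and their measures agree up to $O(k)$.*
3. *The holonomy algebra is $\mathbb R$ if $m=0$, $\mathfrak{su}(2)\ltimes\mathbb R^4$ if $m=1$, and $\mathfrak{so}(n)\ltimes\mathbb R^n$ if $m\ge2$. The space is a pp-wave exactly when $m=0$.*

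**Corollary D.** *Let $M$ be a locally homogeneous Lorentzian manifold that is not locally a plane wave.*

1. *If $M$ is a pp-wave, it is locally the product of $2du(dv\pm e^{2\kappa t}du)+dt^2$ with $\mathbb R^{n-1}$.*
2. *$M$ is Ricci-flat with special holonomy (indecomposable and different from $\mathfrak{so}(1,n+1)$) if and only if it is locally isometric to some $M(\kappa,\frac14,\sigma)$ with $m\ge1$. Such spaces exist exactly in dimensions $6$, $9$ and $\ge11$.*
3. *$M$ is indecomposable and locally has a nonzero parallel spinor if and only if it is locally isometric to some $M(\kappa,c,\sigma)$ with $m\le1$. Its dimension is then $3$ or $6$.*

Together with [BO], these statements are complete local classifications. The smallest Ricci-flat example is
$$2du\big(dv+\tfrac14e^{2t}du+e^t(\cos y\,dp-\sin y\,dq)\big)+dt^2+dy^2+dp^2+dq^2 .$$

The proof of Theorem B uses two ideas from [GL]: mapping the Killing algebra to $\mathfrak{aff}(1)$, and mapping the stabiliser of a leaf to the Euclidean algebra. Metrics of the form (2) below and their field equations are well known, for instance as gyratons [FIZ, CFHP].

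## 2. Preliminaries

### Quoted results

Besides the local de Rham–Wu splitting theorem [Wu], we use the following facts.

**(F1)** (Cartan; see [Ol, Ch. 14].) Let $\mathcal P$ be the $O(1,n+1)$-frame bundle of $M$, and let $\Phi_j$ send a frame to the components of $(R,\nabla R,\dots,\nabla^jR)$.

- Where $\Phi_j$ and $\Phi_{j+1}$ have the same locally constant rank, $\ker d\Phi_j$ consists of the values of lifts of local Killing fields.
- If $\hat M$ is homogeneous and, for every $j$, the image of $\Phi_j$ lies in the corresponding image for $\hat M$, then $M$ is locally isometric to $\hat M$.

**(F2)** A locally homogeneous Ricci-flat Riemannian manifold is flat [AK, Sp].

**(F3)** The orbits of a connected group of real unipotent matrices are closed [CG, §3.1].

**(F4)** No proper subalgebra of $\mathfrak{so}(1,n+1)$ acts irreducibly on $\mathbb R^{1,n+1}$ [DO].

**(F5)** If the local holonomy groups have constant dimension, they coincide with the restricted holonomy groups [KN, §II.10]. Hence an indecomposable locally homogeneous manifold is strongly indecomposable.

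### Fronts

The local quotient of a leaf by $L$ is a Riemannian $n$-manifold, which we call a *front*. Its Levi-Civita connection is induced by $\nabla$. Since $g(R(\cdot,\cdot)L,L^\perp)=0$, its curvature and Ricci tensors are the restrictions of those of $M$ to $L^\perp$.

**Lemma 1.** *Suppose that $\mathrm{Ric}^2=0$ and that every vector of $L^\perp$ is the value of a Killing field. If a connected open set carries a second parallel null line, then it is flat.*

*Proof.* The two lines span a parallel Lorentzian plane. So the set is locally a product $\Sigma\times N$ of a Lorentzian surface and a Riemannian manifold, with $TN\subset L^\perp$. The Ricci endomorphisms of both factors are diagonalisable and nilpotent, hence zero. Thus $\Sigma$ is flat. Tangential parts of Killing fields along a totally geodesic copy of $N$ are Killing fields of $N$, and they span $TN$. By (F2), $N$ is flat. ∎

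### Metrics with flat fronts

Suppose that $L$ is spanned by a parallel field $V$ and that the fronts are flat. Choosing Euclidean coordinates on the fronts, smoothly in the leaf parameter $u$, we obtain locally
$$g=2du\,(dv+\mu+H\,du)+|dx|^2,\qquad V=\partial_v, \tag{2}$$
with $\mu=\mu_i(u,x)dx^i$ and $H=H(u,x)$. For a pp-wave one can arrange $\mu=0$ (Brinkmann coordinates; see [GL]).

A dot denotes $\partial_u$. The symbols $\partial$ and $\Delta$ denote the derivative and the Laplacian in $x$. Squared norms are sums of squares of all components, and repeated indices are summed. Put
$$X_i=\partial_i-\mu_iV,\quad U=\partial_u-HV,\quad B_{ij}=\partial_i\mu_j-\partial_j\mu_i,\quad E_i=\partial_iH-\dot\mu_i .$$
Then $[X_i,X_j]=-B_{ij}V$ and $[U,X_i]=E_iV$. The Koszul formula gives
$$\nabla_{X_i}X_j=-\tfrac12B_{ij}V,\quad \nabla_{X_i}U=\tfrac12B_{ij}X_j,\quad \nabla_UX_i=\tfrac12B_{ij}X_j+E_iV,\quad \nabla_UU=-E_iX_i, \tag{3}$$
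and all covariant derivatives involving $V$ vanish. Hence
$$R(X_i,X_j)X_k=\tfrac12\partial_kB_{ij}\,V,\qquad R(X_i,U)X_j=\tfrac12\partial_iB_{jk}\,X_k+S_{ij}V, \tag{4}$$
where $S_{ij}=\frac12(\partial_iE_j+\partial_jE_i)-\frac14B_{ik}B_{jk}$. The only possibly nonzero Ricci components are
$$\mathrm{Ric}(U,X_j)=\tfrac12\partial_iB_{ji},\qquad \varrho:=\mathrm{Ric}(U,U)=\tfrac14|B|^2-\partial_iE_i. \tag{5}$$
Put $T=\partial B$. By (4), the metric is a pp-wave exactly when $T=0$.

Suppose also that $\mathrm{Ric}=\varrho\,du^2$. By (4) and (5), $T$ and $\varrho$ are tensors on the fronts that depend only on $g$ and $V$. Replacing $V$ by $sV$ divides them by $s$ and $s^2$ respectively. Where $\Theta:=|T|^4+\varrho^2$ is positive, put
$$\chi=\tfrac14\log\Theta,\qquad I_j=\big(\partial\chi,\ e^{-2\chi}\varrho,\ e^{-\chi}T,\ e^{-\chi}\partial T,\dots,e^{-\chi}\partial^jT\big). \tag{6}$$
The compact group $C=O(n)\times\{\pm1\}$ acts on such tuples, the second factor changing the sign of $T$ and its derivatives. The pair of vectors $\pm e^\chi V$ and the $C$-orbit of $I_j$ depend only on $g$ and $L$.

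## 3. Proof of Theorem A

**Lemma 2.** *Let $S$ be a nowhere vanishing Hessian on a connected open subset of $\mathbb R^n$. Suppose that the pairs $(S,\partial S)$ at any two points agree up to an orthogonal transformation and a common positive factor. Then either $S$ is constant, or*
$$S=\pm e^{\kappa\langle\nu,x\rangle+\gamma}\,\nu\nu^\top$$
*for a constant unit vector $\nu$ and constants $\kappa>0$ and $\gamma$.*

*Proof.* Put $\phi=\log|S|$, so that $\partial\phi=\langle S,\partial S\rangle/|S|^2$. By hypothesis, $\kappa=|\partial\phi|$ and $e^{-\phi}\operatorname{tr}S$ are constant. Since $S$ is a Hessian,
$$\tfrac12\Delta|S|^2=|\partial S|^2+\langle S,\operatorname{Hess}\operatorname{tr}S\rangle. \tag{7}$$
If $\kappa=0$, then $|S|$ and $\operatorname{tr}S$ are constant, and (7) gives $\partial S=0$.

Let $\kappa>0$. Put $\nu=\kappa^{-1}\operatorname{grad}\phi$ and $N=\partial\nu$. Then $N$ is symmetric and $N\nu=0$, so the integral curves of $\nu$ are lines. Fix one, with arclength parameter $t$, and write $'=d/dt$. Differentiating $N\nu=0$ gives $N'=-N^2$. Thus, for small $t$,
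$$N=N_0(1+tN_0)^{-1},\qquad \phi=\phi_0+\kappa t .$$

Write $S\nu=\lambda\nu+w$ with $w\perp\nu$. By hypothesis, $\lambda=c_1e^\phi$ and $|w|=c_2e^\phi$ with constants $c_1,c_2$. Take the gradient of $\lambda=S(\nu,\nu)$ and use the total symmetry of $\partial S$:
$$\kappa\lambda\nu=S'\nu+2NS\nu=\kappa\lambda\nu+w'+2Nw .$$
Hence $w=(1+tN_0)^{-2}w_0$. So $|w|^2=c_2^2e^{2\phi_0+2\kappa t}$ is a rational function of $t$, which forces $c_2=0$.

Now $S\nu=\lambda\nu$ everywhere. Put $Q=S-\lambda\nu\nu^\top$. Differentiating $S\nu=\lambda\nu$ in all directions, and again using total symmetry, gives $Q'+QN=\lambda N$. Therefore $\big(Q(1+tN_0)\big)'=\lambda N_0$, and
$$Q=Q_1(1+tN_0)^{-1}+\kappa^{-1}c_1e^\phi N$$
for a constant matrix $Q_1$. On the other hand, $|Q|^2=(1-c_1^2)e^{2\phi}$.

The functions $1,e^{\kappa t},e^{2\kappa t}$ are linearly independent over the field of rational functions. Comparing coefficients gives $Q_1=0$ and the identity of rational functions
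$$\kappa^{-2}c_1^2\,\big|N_0(1+tN_0)^{-1}\big|^2=1-c_1^2 .$$
Its left side tends to $0$ as $t\to\infty$. Hence $c_1^2=1$, $N_0=0$ and $Q=0$. As the starting point was arbitrary, $\nu$ is constant and $S=\pm e^\phi\nu\nu^\top$. ∎

*Proof of Theorem A.* Work in a box of Brinkmann coordinates, where $\mu=0$ and $S=\operatorname{Hess}_xH$. By (3), the forms $\omega^i=dx^i\wedge du$ are parallel. Hence
$$R=S_{ij}\,\omega^i\otimes\omega^j,\qquad \nabla R=dS_{ij}\otimes\omega^i\otimes\omega^j .$$
Shrink the box so that $\partial S\ne0$ throughout. Then $S$ vanishes nowhere, since a zero would force it to vanish along a whole leaf.

The line $\mathbb R\,du$ is the only null line of covectors whose wedge product with every form in the image of $R$ is zero. So a linear isometry $A:T_pM\to T_qM$ preserving $R$ satisfies
$$A^*du=s\,du,\qquad A^*dx=O\,dx+w\,du,$$
with $s\neq0$, $O\in O(n)$ and $w\in\mathbb R^n$. If $A$ also preserves $\nabla R$, then
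$$(S,\partial S)_p=s^2\,O^*(S,\partial S)_q,\qquad \dot S_p=s^2\,O^\top\big(s\dot S_q+\partial_wS_q\big)O. \tag{8}$$
Lemma 2, applied on each front, gives $S=\pm e^\phi\nu\nu^\top$, where $\nu=\nu(u)$ and $\phi=\kappa(u)\langle\nu(u),x\rangle+\gamma(u)$ with $\kappa>0$. These functions are smooth because $\phi=\log|S|$ is smooth.

On any leaf choose $p,q$ with $\phi(p)\ne\phi(q)$. The first equation of (8) gives $O\nu=\pm\nu$ and $e^{\phi(p)}=s^2e^{\phi(q)}$, so $|s|\ne1$. Apply the second equation to $\nu$ and project to $\nu^\perp$. The term $\partial_wS_q$ is a multiple of $\nu\nu^\top$ and drops out, leaving
$$e^{\phi(p)}|\dot\nu|=|s|^3e^{\phi(q)}|\dot\nu| .$$
Thus $\dot\nu=0$. After a constant rotation,
$$H=h(u)e^{\kappa(u)x^1}+\langle\beta(u),x\rangle+\beta_0(u).$$

Choose $\xi(u)$ with $\ddot\xi=\beta$, and substitute $x=\tilde x+\xi$ and $v=\tilde v-\langle\dot\xi,\tilde x\rangle$. This removes the linear term and otherwise changes only $h$ and $\beta_0$. Adding a function of $u$ to $\tilde v$ removes $\beta_0$. We obtain the stated normal form, which is a product if $n\ge2$. The conjecture follows by (F5). ∎

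**Remark 3.** Take $n\ge2$ and $H=|x|^4$ on $\{x\neq0\}$. The eigenvalues of $S$ are $4|x|^2(3,1,\dots,1)$, so the curvature tensors at any two points are linearly isometric. Since $S$ is invertible everywhere, this pp-wave is strongly indecomposable. It is not a plane wave. Thus $\nabla R$ cannot be omitted from the hypothesis of Theorem A. The bound $\dim M\geq 4$ is also necessary, by the known example (1) with $m=0$.

## 4. Proof of Theorem C

The metric (1) is invariant under translations of $u,v,z$ and under the maps
$$(y,z_j)\mapsto\big(y+\eta,\ e^{-i\kappa\langle\theta_j,\eta\rangle}z_j\big),\qquad (u,v,t)\mapsto(e^{-\kappa s}u,\ e^{\kappa s}v,\ t+s).$$
So it is homogeneous. It has the form (2). With $\zeta_j=t+i\langle\theta_j,y\rangle$ we have
$$B=\kappa\sum_j r_j\,\mathrm{Re}\big(e^{\kappa\zeta_j}d\zeta_j\wedge dz_j\big),\qquad T=\kappa^2\sum_j r_j\,\mathrm{Re}\big(e^{\kappa\zeta_j}d\zeta_j\otimes(d\zeta_j\wedge dz_j)\big). \tag{9}$$
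The form $\mu$ is divergence-free and has harmonic coefficients, so $\partial_iB_{ij}=0$. Moreover,
$$|B|^2=4\kappa^2e^{2\kappa t}\sum r_j^2,\qquad |T|^2=8\kappa^4e^{2\kappa t}\sum r_j^2 .$$
Statement 1 now follows from (5). The metric is a pp-wave exactly when $m=0$, and in that case $\partial_tS\ne0$. So it is never a plane wave. By Lemma 1, $L$ is the only parallel null line on any connected open subset of a model.

**Lemma 4.** *On a model, $\chi=\kappa t+\mathrm{const}$. The $C$-orbits of the tuples $I_j$ do not depend on the point. Together they determine $\kappa$, $c$, $k$ and, up to $O(k)$, the measure $\sigma$.*

*Proof.* The first two claims follow from the formulas above and homogeneity. We have $\kappa=|\partial\chi|$. If $T=0$, then $m=0$ and $c=-\operatorname{sign}\varrho$. Otherwise $\varrho/|T|^2=(1-4c)/(8\kappa^2)$ determines $c$.

Since $C$ is compact, the orbits of all the $I_j$ determine $\partial\chi$ and the whole Taylor series of $T$, up to one orthogonal transformation and a constant factor in $T$. By (9), $T$ is a combination of the $2m$ distinct exponentials $e^{\kappa\zeta_j}$ and $e^{\kappa\bar\zeta_j}$. The norms of the coefficients are proportional to the $r_j$. The exponents determine the configuration of lines $\mathbb R\theta_j$, and the coefficients determine the normalised weights. ∎

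Lemma 4 gives the "only if" part of statement 2. For the converse, rotate $y$, permute the $z_j$, and replace $z_j$ by $\bar z_j$ whenever $\theta_j$ changes sign.

It remains to compute the holonomy algebra $\mathfrak{hol}\subset\mathfrak{so}(n)\ltimes\mathbb R^n$. For $m=0$ we have $n=1$, and $\mathfrak{hol}\ne0$ equals $\mathbb R$.

Let $m\ge1$. The projection $\mathfrak h\subset\mathfrak{so}(n)$ of $\mathfrak{hol}$ is the holonomy algebra of $L^\perp/L$. By (3), this bundle has connection form $-\frac12B\,du$. This form vanishes along the leaves, and its curvature has the component $-\frac12\partial_tB=-\frac12\kappa B$. Hence $\mathfrak h$ is generated by the values of $B$.

Let $e$ be the unit vector in the $t$-direction, and let $p_j,q_j$ be the standard real basis of the $z_j$-plane. By (9), $\mathfrak h$ is generated by the elements
$$e\wedge p_j-\theta_j\wedge q_j,\qquad e\wedge q_j+\theta_j\wedge p_j\qquad(1\le j\le m).$$
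For fixed $j$ these two elements generate a copy of $\mathfrak{su}(2)$ containing $J_j=e\wedge\theta_j+p_j\wedge q_j$. So $\mathfrak h=\mathfrak{su}(2)$ if $m=1$.

Let $m\ge2$ and $i\ne j$. Then $[J_i,J_j]=\pm\theta_i\wedge\theta_j\ne0$. The brackets of this element with $J_i$ and $J_j$ span $e\wedge\operatorname{span}(\theta_i,\theta_j)$. Hence $\mathfrak h\supset\mathfrak{so}(Y)$, where $Y=\mathbb Re\oplus\mathbb R^k$. As $\dim Y\ge3$, the associative algebra generated by $\mathfrak{so}(Y)$ is $\operatorname{End}Y$. Acting on $e\wedge p_j-\theta_j\wedge q_j$, it therefore produces all of $Y\wedge p_j+Y\wedge q_j$. These spaces generate $\mathfrak{so}(n)$.

In both cases $\mathfrak h$ is semisimple and irreducible, so $\mathfrak{hol}\cap\mathbb R^n$ is $0$ or $\mathbb R^n$. If it were $0$, then $\mathfrak{hol}$ would be semisimple, and $L^\perp$ would have an invariant complement. Together with $L$, this would span an invariant Lorentzian plane and give a second parallel null line, which is impossible. So $\mathfrak{hol}=\mathfrak h\ltimes\mathbb R^n$. This algebra is indecomposable because it contains $\mathbb R^n$. ∎

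## 5. Two Euclidean lemmas

Let $\mathfrak e(n)$ be the Lie algebra of Euclidean Killing fields $x\mapsto Fx+\Psi$, with $F\in\mathfrak{so}(n)$. Call a subalgebra *transitive* if its values span $\mathbb R^n$ at one point. They then span at every point, because an open orbit of a group of isometries is also closed.

Part (a) of the next lemma is classical (compare [BI]). We include a proof.

**Lemma 5.** *Let $\mathfrak s\subset\mathfrak e(n)$ be transitive.*

*(a) There are an orthogonal splitting $\mathbb R^n=Y\oplus Z$ with $Z\cong\mathbb C^{m'}$, and nonzero forms $\vartheta_1,\dots,\vartheta_{m'}\in Y^*$, such that $\mathfrak s$ contains the Lie algebra $\mathfrak s_0$ of the simply transitive group generated by the translations of $Z$ and the maps*
$$(y,z_j)\mapsto(y+\eta,\ e^{-i\vartheta_j(\eta)}z_j),\qquad \eta\in Y.$$
*In particular, $\mathbb R^n$ is spanned by vectors $\Psi$ for which some field $Fx+\Psi\in\mathfrak s$ satisfies $F\Psi=0$.*

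*(b) Let $\phi$ be a function on a ball such that $X\phi$ is constant for each $X\in\mathfrak s$. Then $\phi$ is an affine function of $y$.*

*(c) Suppose moreover that $\phi$ is not constant. Let $\tau$ be a closed form with $\mathcal L_X\tau=(X\phi)\tau$ for all $X\in\mathfrak s$. Then $\tau=d(e^\phi\omega)$ for an $\mathfrak s_0$-invariant form $\omega$.*

*Proof.* (a) Let $Z_0$ be the ideal of translations in $\mathfrak s$. The quotient $\mathfrak s/Z_0\subset\mathfrak{so}(n)$ is the sum of its centre $\mathfrak z$ and a compact semisimple algebra. It acts transitively by Killing fields on $\mathbb R^n/Z_0$. There the elements of $\mathfrak z$ have constant length, so they are translations. The semisimple part has a fixed point, so $\mathfrak z$ induces all translations of $\mathbb R^n/Z_0$.

Hence there is a linear map $\rho:Z_0^\perp\to\mathfrak z$ such that $\rho(\eta)$ vanishes on $Z_0^\perp$ and $\rho(\eta)x+\eta\in\mathfrak s$. Let $Y$ be the common kernel of the $\rho(\eta)$, and let $Z=Y^\perp\subset Z_0$. Extend $\rho$ by zero on $Y\cap Z_0$. Simultaneously diagonalising the $\rho(\eta)$ on $Z$ gives (a).

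(b) The $\mathfrak s_0$-invariant $1$-forms are
$$\beta+\mathrm{Re}\sum_j c_je^{i\vartheta_j(y)}dz_j,\qquad \beta\in Y^*,\ c_j\in\mathbb C. \tag{10}$$
Such a form is closed only if all $c_j$ vanish. Apply this to the invariant form $d\phi$.

(c) Write $\phi=\kappa t+\mathrm{const}$, where $\kappa>0$ and $t$ is a unit linear function on $Y$. Let $\mathcal W$ be the finite-dimensional space of forms $e^\phi\omega$ with $\omega$ invariant under $\mathfrak s_0$. It is preserved by $d$ and by $\iota=\iota_{\partial_t}$, hence by $\Lambda=d\iota+\iota d=\mathcal L_{\partial_t}$.

The norm of a nonzero element of $\mathcal W$ is a positive multiple of $e^{\kappa t}$. So $\Lambda$ is injective, and therefore invertible, on $\mathcal W$. Since $\Lambda$ commutes with $d$, we get $\tau=d(\iota\Lambda^{-1}\tau)$. ∎

For a linear map $T:\mathbb R^n\to\mathfrak{so}(n)$ and $F\in\mathfrak{so}(n)$, write $(F\cdot T)(x)=[F,T(x)]-T(Fx)$. This is the natural action of $\mathfrak{so}(n)$, and it is skew-symmetric.

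**Lemma 6.** *Suppose that the cyclic sum of $\tau(x,y,z)=\langle T(x)y,z\rangle$ vanishes, and that $T(x)\cdot T=0$ for all $x$. Then $T=0$.*

*Proof.* We have $[T(x),T(y)]=T(T(x)y)$. So $N=\ker T$ and $N^\perp$ are invariant under every $T(x)$. For $x\in N^\perp$ the same identity gives $T(x)x\in N\cap N^\perp=0$. Thus $\tau$ is alternating on $N^\perp$, and it vanishes there by the cyclic identity.

If $y,z\in N$, the cyclic identity gives $\tau(x,y,z)=0$. If $y\in N$ and $z\in N^\perp$, invariance gives the same. Finally, $\tau(x,\cdot,\cdot)=0$ for $x\in N$. ∎

## 6. Proof of Theorem B

Steps 1–4 show that each point of a dense open set has a neighbourhood that is a plane wave or is isometric to an open subset of a model. Step 5 shows that different cases cannot occur together.

### Step 1. Killing fields and flatness of the fronts

The rank of $\Phi_j$ is constant on the fibres of $\mathcal P$. Let $M_0\subset M$ be the dense open set where the ranks of $\Phi_0,\dots,\Phi_{\dim\mathcal P+1}$ are locally constant. Fix $p\in M_0$. Near $p$, two consecutive maps $\Phi_j$ and $\Phi_{j+1}$ have equal rank.

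By leafwise homogeneity, $\Phi_j$ maps all frames over a leaf into a single $O(1,n+1)$-orbit. The tangent space of this orbit is the image of the vertical space. So every vector of $L^\perp$ has a lift in $\ker d\Phi_j$. By (F1) and constancy of the rank, $p$ has a neighbourhood $W$ whose Killing algebra $\mathfrak k$ satisfies
$$L_q^\perp\subset\{K_q:K\in\mathfrak k\}\qquad\text{for all }q\in W. \tag{11}$$
We keep $\mathfrak k$ fixed and shrink $W$ to coordinate boxes as needed.

If the flow of some $K\in\mathfrak k$ does not preserve $L$ near $p$, it produces a second parallel null line, and $g$ is flat near $p$ by Lemma 1. So assume that $\mathfrak k$ preserves $L$. A field in $\mathfrak k$ that is tangent to a leaf at one point is then tangent to the whole leaf, and it descends to the front. By (11), every front is locally homogeneous.

Choose a submersion $u$ with $\ker du=L^\perp$, and put $V=\operatorname{grad}u$. Since $L$ is parallel and $\nabla du$ is symmetric, $\nabla du=f\,du^2$ for a function $f$. The curvature form of $L$ is $\Omega=df\wedge du$, that is,
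$$R(X,Y)V=\Omega(X,Y)V.$$
Taking a trace gives $\mathrm{Ric}(V,\cdot)=(Vf)\,du$, and in particular $\mathrm{Ric}(V,V)=0$.

As $\mathrm{Ric}^2=0$, the image of $\mathrm{Ric}$ is totally null. So at each point $\mathrm{Ric}$ is a multiple of the square of a null covector. If the multiple is nonzero, this covector annihilates $V$ and is therefore proportional to $du$. Hence
$$\mathrm{Ric}=\varrho\,du^2,\qquad Vf=0 .$$
The fronts are therefore Ricci-flat, and by (F2) they are flat.

### Step 2. The line $L$ is spanned by a parallel field

We first show that $f$ is harmonic on the fronts. The scalar curvature vanishes, so $0=\operatorname{div}\mathrm{Ric}=(V\varrho)\,du$. Also $\nabla\mathrm{Ric}=(d\varrho+2f\varrho\,du)\otimes du^2$. The contracted second Bianchi identity now gives
$$(\operatorname{div}\Omega)(Y)\,g(V,Z)=\pm\big((\nabla_V\mathrm{Ric})(Z,Y)-(\nabla_Z\mathrm{Ric})(V,Y)\big)=0 .$$
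On the other hand, writing $\Box=\operatorname{div}\operatorname{grad}$,
$$\operatorname{div}\Omega=(\Box f)\,du+\nabla_{\operatorname{grad}f}\,du-(\Box u)\,df-\nabla_Vdf .$$
The last three terms vanish because $\nabla du=f\,du^2$ and $Vf=0$. Hence $\Box f=0$. Since $\nabla_Vdf=0$, the function $\Box f$ is the Laplacian of $f$ on the fronts.

For $K\in\mathfrak k$ write $Ku=\alpha(u)$. Applying $\mathcal L_K$ to $\nabla du=f\,du^2$ gives
$$Kf+\dot\alpha f=\ddot\alpha. \tag{12}$$
Let $\eta$ be the differential of $f$ along the fronts, so that $|\eta|^2=g(df,df)$. By (12), $\mathcal L_Kdf\equiv-\dot\alpha\,df$ modulo $du$. Therefore
$$K|\eta|^2=-2\dot\alpha\,|\eta|^2. \tag{13}$$

Suppose that $\eta\ne0$ on some smaller box. On each front, Lemma 5 applies to $\phi=\log|\eta|$ and $\tau=\eta$. If $\phi$ were not constant there, part (c) would give $f=c_0e^\phi+\mathrm{const}$, with $c_0\ne0$ and $\phi$ affine. This function is not harmonic. So $|\eta|$ depends only on $u$.

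The form $\Omega=df\wedge du$ does not depend on the choice of $u$. We can therefore reparametrise $u$ so that $|\eta|=1$. Then (13) gives $\dot\alpha=0$, and (12) gives $Kf=0$, for every $K\in\mathfrak k$. By (11) this forces $\eta=0$, a contradiction.

Thus $\Omega=0$, and we may use the coordinates (2). By (5), $B$ is closed and coclosed on each front.

### Step 3. The Killing equation and the plane wave case

For $K\in\mathfrak k$, the bracket $[K,V]$ is a parallel section of $L$. So $[K,V]=aV$ and $\mathcal L_Kdu=a\,du$ for a constant $a$. Hence
$$K=(au+b)\partial_u+X+(\psi(u,x)-av)\partial_v,$$
where $b$ is constant and $X=X^i(u,x)\partial_i$. The $dx^idx^j$-part of $\mathcal L_Kg=0$ says that $X=F(u)x+\Psi(u)$ lies in $\mathfrak e(n)$ for each $u$. Put $\mathcal A=\mu+H\,du$ and $\bar K=(au+b)\partial_u+X$. The rest of the Killing equation is
$$a\mathcal A+\mathcal L_{\bar K}\mathcal A+d\psi+\langle\dot X,dx\rangle=0. \tag{14}$$
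Taking its exterior derivative and restricting to the fronts gives
$$(au+b)\dot B+\mathcal L_XB+aB=2\dot F, \tag{15}$$
where $\mathcal L_XB=\partial_XB+[B,F]$.

The map $K\mapsto(au+b)\partial_u$ is a homomorphism $\mathfrak k\to\mathfrak{aff}(1)$. *Suppose in this step that it is not surjective.* Then, for all leaves but at most one, every $K$ tangent to the leaf has $a=b=0$. We work away from the exceptional leaf. There the fields with $a=b=0$ induce a transitive subalgebra of $\mathfrak e(n)$ on each front.

By (15), these fields preserve $T=\partial B$, so $|T|$ is constant on each front. The components of $B$ are harmonic, and hence $0=\frac12\Delta|T|^2=|\partial T|^2$. So $B=B_0+T(x)$, where $B_0\in\mathfrak{so}(n)$ and the linear map $T:\mathbb R^n\to\mathfrak{so}(n)$ depend only on $u$. The linear and constant parts of (15) are
$$F\cdot T=0,\qquad T(\Psi)+[B_0,F]=2\dot F .$$
Differentiate the first equation in $u$ and substitute the second:
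$$T(\Psi)\cdot T=F\cdot\big(B_0\cdot T-2\dot T\big).$$

Fix $u$, and suppose that $F\Psi=0$ at this value of $u$. Then $[F,T(\Psi)]=T(F\Psi)=0$, so $F$ annihilates $T(\Psi)\cdot T$. This tensor thus lies in both the kernel and the image of a skew-symmetric operator, and it vanishes. By Lemma 5(a), such vectors $\Psi$ span $\mathbb R^n$. Since $B$ is closed, Lemma 6 gives $T=0$.

So $g$ is a pp-wave, and we may use Brinkmann coordinates. The Killing fields with $a=b=0$ preserve $R$ and $du$, hence $S=\operatorname{Hess}_xH$. Thus $|S|$ and $\operatorname{tr}S$ are constant on each front, and (7) gives $\partial S=0$. By continuity, $W$ is a plane wave, including along the exceptional leaf.

### Step 4. The case where $\mathfrak k\to\mathfrak{aff}(1)$ is surjective

Arrange $u(p)=0$. Put
$$\mathfrak l=\{K\in\mathfrak k:b=0\},\qquad \mathfrak n=\{K\in\mathfrak l: a=0,\ X|_{u=0}=0\}.$$
Choose $D\in\mathfrak l$ with $a=1$. Then $\operatorname{ad}D$ preserves the flag $\mathfrak n\subset\mathfrak l\subset\mathfrak k$. We compute its eigenvalues.

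- On the one-dimensional space $\mathfrak k/\mathfrak l$ it acts by $-1$, since $[u\partial_u,\partial_u]=-\partial_u$.
- The algebra $\mathfrak l/\mathfrak n$ embeds in $\mathbb R\oplus\mathfrak e(n)$, so there all eigenvalues have real part $0$.
- Along the leaf $u=0$, a field $K\in\mathfrak n$ equals $\psi_0V$, where $\psi_0=\psi(0,\cdot)$. By (14), $\operatorname{grad}\psi_0=-\dot X|_{u=0}$ is a Euclidean Killing field, so $\psi_0$ is affine. The function $\psi_0$ determines $K$, because a Killing field vanishing on a hypersurface is zero. The operator $\operatorname{ad}D$ acts by $\psi_0\mapsto\psi_0+X_D\psi_0$, where $X_D\in\mathfrak e(n)$ is induced by $D$. So on $\mathfrak n$ all eigenvalues have real part $1$.

Grouping generalised eigenspaces by real part gives a grading of Lie algebras
$$\mathfrak k=\mathfrak k_{-1}\oplus\mathfrak k_0\oplus\mathfrak k_1,\qquad \mathfrak k_{-1}=\mathbb RP,\quad \mathfrak k_1=\mathfrak n,\quad \mathfrak k_0\oplus\mathfrak k_1=\mathfrak l .$$
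In particular, $[\mathfrak k_0,P]\subset\mathbb RP$. By (11), $\mathfrak k_0$ induces a transitive subalgebra $\mathfrak s\subset\mathfrak e(n)$ on the front $u=0$.

Since $[D,P]=-P$, the field $P$ has $a=0$, and we normalise it by $b=1$. Thus $[P,V]=0$ and $Pu=1$. Transport the coordinates $(v,x)$ from the leaf $u=0$ by the flow of $P$. In the new coordinates $P=\partial_u$, and $g$ still has the form (2), now with $\mu$ and $H$ independent of $u$.

For $K\in\mathfrak k_0$, the condition $[K,P]\in\mathbb RP$ says that $\dot X=0$ and $\dot\psi=0$. Equation (15) and the $du$-component of (14) become
$$\mathcal L_XB=-aB,\qquad XH=-2aH. \tag{16}$$

If $B$ and $H$ vanish identically, $g$ is flat. Otherwise $|B|^4+H^2$ vanishes nowhere, by (16) and transitivity. Then $\phi=\frac14\log(|B|^4+H^2)$ satisfies $X\phi=-a$. It is not constant, since $D\in\mathfrak k_0$. By Lemma 5(b), $\phi=\kappa t+\mathrm{const}$, with $\kappa>0$ and $t$ a unit linear function on $Y$. Now (16) gives $H=c\,e^{2\kappa t}$.

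Apply Lemma 5(c) to $B$, and use (10). After absorbing an exact form into $dv$, we have
$$\mu=e^{\kappa t}\Big(\beta+\mathrm{Re}\sum_jc_je^{i\vartheta_j}dz_j\Big),\qquad \beta\perp dt .$$
This form is divergence-free. Since $B$ is coclosed, the coefficients of $\mu$ are harmonic. But
$$\Delta e^{\kappa t+i\vartheta}=\big(\kappa^2-|\vartheta|^2+2i\kappa\langle dt,\vartheta\rangle\big)e^{\kappa t+i\vartheta}\qquad(\vartheta\in Y^*).$$
Hence $\beta=0$. Moreover, whenever $c_j\ne0$, we have $\vartheta_j=\kappa\langle\theta_j,\cdot\rangle$ for a unit vector $\theta_j\in Y$ orthogonal to the $t$-direction.

After conjugating some of the $z_j$, proportional vectors $\theta_j$ are equal. A unitary change among the $z_j$ belonging to the same vector combines their terms into one term with a positive coefficient. A translation of $t$ achieves the normalisation of the $r_j$ or of $c$. The directions orthogonal to the $t$-axis, the $\theta_j$ and the remaining $z_j$-planes split off as a Euclidean factor. So near $p$ the metric is that of a model.

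### Step 5. Passing from $M_0$ to $M$

By continuity, on all of $M$ the bundle $L$ is flat, the fronts are flat, and $\mathrm{Ric}=\varrho\,du^2$. So the coordinates (2) exist near every point. If no model occurs in $M_0$, then $M$ is a plane wave by continuity.

Otherwise let $\hat M$ be a model that occurs. Let $\mathcal U$ be the open set of points with a neighbourhood isometric to an open subset of $\hat M$. It is a union of leaves. Suppose that $\mathcal U\ne M$. A short geodesic through a boundary point of $\mathcal U$, transverse to the leaves, meets $\mathcal U$. So some coordinate box contains a geodesic $\gamma:[0,1]\to M$ with $\gamma([0,1))\subset\mathcal U$ and $p=\gamma(1)\notin\mathcal U$.

*First, $\Theta(p)>0$.* Let $\hat\gamma$ be the geodesic of $\hat M$ that corresponds to $\gamma$ near $0$. The function $\Theta\circ\gamma$ is analytic on $[0,1)$. So it equals a positive constant times $e^{4\kappa t}\circ\hat\gamma$ for as long as $\hat\gamma$ is defined in $[0,1)$. Hence $H=ce^{2\kappa t}$ is bounded along this part of $\hat\gamma$.

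Along a geodesic of $\hat M$, the quantities
$$u',\qquad v'+\mu(x')+2Hu',\qquad |x'|^2-2H(u')^2$$
are constant, because the speed is constant and $\partial_v,\partial_u$ are Killing fields. So $x'$ and $x$ are bounded, and then so is $v'$. Therefore $\hat\gamma$ extends to $[0,1]$, and $\Theta(p)>0$.

*Second, only $\hat M$ occurs near $p$.* The quantities (6) are defined near $p$, and $|\partial\chi|=\kappa>0$ at $p$ by continuity. On a plane wave, $\Theta$ is constant along the leaves. So on a small connected neighbourhood $W$ of $p$, every point of $W\cap M_0$ is of model type.

By Lemma 4, every $C$-invariant polynomial in $I_j$ is locally constant on $W\cap M_0$. It is a smooth function on $W$ whose differential vanishes on a dense set, so it is constant. Invariant polynomials separate the orbits of a compact group. By Lemma 4 again, $W\cap M_0\subset\mathcal U$.

*Third, $W\subset\mathcal U$.* Consider the null frames over $W$ whose first vector is $\pm e^\chi V$. They form a principal bundle whose group $G$ is the semidirect product of a compact group and the unipotent group $\mathbb R^n$. By (F3), the orbits of $G$ in tensor spaces are closed.

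Over $W\cap M_0$, the map $\Phi_j$ sends these frames into the single $G$-orbit determined by the homogeneous space $\hat M$. Since this orbit is closed, the same holds over all of $W$, for every $j$. By (F1), $W\subset\mathcal U$.

This contradicts $p\notin\mathcal U$. Hence $\mathcal U=M$, and Theorem B is proved. ∎

## 7. Proof of Corollary D

A pp-wave satisfies $\mathrm{Ric}^2=0$, and a model is a pp-wave only for $m=0$. So statement 1 follows from Theorem B.

Suppose that $M$ has special holonomy. By (F4), the holonomy algebra preserves a nontrivial subspace. This subspace is degenerate, so the universal cover has a parallel null line. If also $\mathrm{Ric}^2=0$, Theorem B applies, and the Euclidean factor is trivial by (F5). Conversely, every space locally isometric to some $M(\kappa,c,\sigma)$ has special holonomy, by Theorem C and (F5).

By Theorem C, the metric (1) is Ricci-flat exactly when $m\ge1$ and $c=\frac14$. Its dimension is $3+k+2m$. For $m\ge1$, the possible pairs are $k=m=1$ and $2\le k\le m$. The first gives dimension $6$. Taking $k=2$ gives $9,11,13,\dots$, taking $k=3$ gives $12,14,\dots$, and larger $k$ give no further dimensions. This proves statement 2.

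Finally, a nonzero parallel spinor is annihilated by Clifford multiplication with every vector $\mathrm{Ric}(X)$, so $\mathrm{Ric}^2=0$. It also rules out the holonomy algebra $\mathfrak{so}(1,n+1)$. An algebra $\mathfrak h\ltimes\mathbb R^n$ annihilates a nonzero spinor exactly when $\mathfrak h\subset\mathfrak{so}(n)$ does (see [Le]). This holds for $\mathfrak h=0$ and $\mathfrak h=\mathfrak{su}(2)\subset\mathfrak{so}(4)$, and it fails for $\mathfrak{so}(n)$ with $n\ge2$. Statement 3 now follows from Theorem C. ∎
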